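\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\si}{\sigma}
\newcommand{\lgc}[1]{\mathrm{#1}}
\newcommand{\IPC}{\lgc{IPC}}
\newcommand{\N}{\lgc{N}}
\newcommand{\D}{\lgc{D}}
\newcommand{\Fr}[1]{\mathsf{F}(#1)}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Inequivalent Frege Systems]{Inequivalent Frege Systems for Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reckhow's theorem on the polynomial equivalence of Frege systems, known to hold for intuitionistic logic and many transitive modal logics, is shown to fail for intermediate logics. In an extension of intuitionistic logic by one axiom, a single application of an admissible Harrop-style rule provides polynomial-size proofs of formulas that need exponentially many lines in every Frege system with only derivable rules. Indeed, this logic has infinitely many pairwise inequivalent Frege systems. Exponential separations are obtained also for a logic of depth three and for extensions of the modal logics S4 and Grz. Finally, a finitely axiomatized intermediate logic is given that has the disjunction property, but not the feasible disjunction property. None of these results depends on a complexity-theoretic assumption.
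\end{abstract}

\maketitle


\section{Introduction}

Adding an admissible rule to a calculus produces no new theorems, but it may produce shorter proofs. For classical logic the gain is always modest: by a fundamental theorem of Reckhow~\cite{Rec76,CR79}, any two Frege systems simulate each other in polynomial time. For a fixed language this is an easy consequence of the fact that classically admissible rules are derivable. Non-classical logics, however, typically have admissible rules that are not derivable, and the question arises as to whether Reckhow's theorem survives when such rules are allowed.\footnote{Background on intermediate and modal logics may be found in~\cite{CZ97}, and on proof complexity in~\cite{Kra19}.}

Let us fix an intermediate logic $\lgc{L}$. A {\em Frege system} for $\lgc{L}$ is, roughly, a finite and complete set of schematic $\lgc{L}$-admissible rules, and is called {\em standard} if these rules are derivable. Mints and Kojevnikov~\cite{MK04}, making use of Iemhoff's basis of admissible rules~\cite{Iem01}, proved that all Frege systems for intuitionistic logic $\IPC$ are polynomially equivalent. Je{\v r}{\'a}bek~\cite{Jer06} established the same for an infinite family of modal logics that includes $\lgc{K4}$, $\lgc{GL}$, $\lgc{S4}$, and $\lgc{Grz}$, and Akbar Tabatabai and Jalali~\cite{AJ22} have shown that Visser's rules can be eliminated in polynomial time from many calculi for intuitionistic modal logics. These results extend the {\em feasible disjunction property} of $\IPC$, due to Buss and Mints~\cite{BM99} (see also~\cite{BP01,FFF02,FFF05}): from a proof of a disjunction, a proof of one of the disjuncts can be computed in polynomial time.

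Two general problems are left open by this work. Are all Frege systems for an arbitrary finitely axiomatizable intermediate or transitive modal logic polynomially equivalent? And if such an intermediate logic has the disjunction property, is this property feasible for its standard Frege systems? Later studies of arbitrary logics have set the first problem aside by considering only standard systems (see, e.g.,~\cite{Jer09,Jer23}). Regarding the second, the results of~\cite{Jer23} suggest a negative answer for logics of bounded branching, but do not provide an unconditional counterexample. Exponential speed-ups are known for systems with a substitution rule~\cite{Jer09}, which is not a schematic rule, and between systems for different logics~\cite{Akb26}.

We show here that both problems have a negative solution. Consider
\[
\beta(x,y) = \lnot(x \land y) \lor \lnot(x \land \lnot y) \lor \lnot\lnot x
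\qquad \mbox{and} \qquad
\alpha(x,y,z) = \lnot z \lor (\lnot z \to \beta(x,y)),
\]
and let $\N = \IPC + \alpha$. The weak Kreisel--Putnam rule with a side formula
\begin{equation}\tag{$\rho$}
(\lnot x \to \lnot y \lor \lnot z) \lor t \quad / \quad (\lnot x \to \lnot y) \lor (\lnot x \to \lnot z) \lor t
\end{equation}
is admissible in $\IPC$ by the results of Harrop~\cite{Har60} and the disjunction property, and therefore saves only polynomially many symbols in intuitionistic proofs. We prove that $\rho$ is admissible also in $\N$, and that there it saves exponentially many.

The reason can be explained in terms of Kripke models. The exponential lower bounds of Hrube{\v s}~\cite{Hru07a,Hru07b,Hru09} concern formulas that compare two out of the many successors of a point. Je{\v r}{\'a}bek~\cite{Jer09} showed that such bounds hold for the standard systems of all logics of unbounded branching, while in typical logics of bounded width, proofs can imitate classical reasoning. Our observation is that an admissible rule can lead from the first situation to the second. The rule $\rho$ places a new point below the two successors to be compared, and the axiom $\alpha$ guarantees that classical reasoning is available at this point. A standard system has no access to the new point.

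The necessary notions and two results from classical complexity theory are recalled in Section~\ref{s:frege}. In Section~\ref{s:short}, we prove that $\rho$ is admissible in $\N$ and construct the short proofs. Section~\ref{s:long} contains the lower bound and the resulting separations. Logics of finite depth, modal logics, and the disjunction property are treated in Section~\ref{s:cases}, and some remaining questions are listed in Section~\ref{s:conclusion}.


\section{Frege Systems and Admissibility}\label{s:frege}

Formulas are built from variables and $\bot$ using $\land$, $\lor$, and $\to$, with $\lnot \f = \f \to \bot$. An {\em intermediate logic} is a set of classical tautologies that contains $\IPC$ and is closed under substitution and modus ponens. We write $\Gamma \vdash_{\lgc{L}} \f$ if $\f$ can be obtained from $\Gamma \cup \lgc{L}$ by modus ponens. A rule $\f_1,\ldots,\f_m \,/\, \p$ (an {\em axiom} if $m=0$) is {\em derivable} in $\lgc{L}$ if $\f_1,\ldots,\f_m \vdash_{\lgc{L}} \p$, and {\em admissible} in $\lgc{L}$ if for each substitution $\si$,
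\[
\si(\f_1),\ldots,\si(\f_m) \in \lgc{L} \quad \Rightarrow \quad \si(\p) \in \lgc{L}.
\]

Given a finite set of rules $P$, a {\em $P$-derivation} from $\Gamma$ is a sequence of formulas, called {\em lines}, each of which belongs to $\Gamma$ or follows from earlier lines by a substitution instance of a rule in $P$. A {\em $P$-proof} is a derivation from $\emptyset$, and its {\em size} is the total number of symbols. Following~\cite{MK04,Jer06}, $P$ is a {\em Frege system for $\lgc{L}$} if its rules are admissible in $\lgc{L}$ and $\f$ has a $P$-derivation from $\Gamma$ whenever $\Gamma \vdash_{\lgc{L}} \f$. We say that $P$ {\em p-simulates} $Q$ if $Q$-proofs can be converted in polynomial time into $P$-proofs of the same formulas. Two systems are {\em p-equivalent} if each p-simulates the other.

Let $\Fr{\IPC}$ consist of modus ponens and the usual axioms of $\IPC$, where $\bot$ occurs only in $\bot \to x$. If $\lgc{L}$ is given by finitely many further axioms, then $\Fr{\lgc{L}}$ denotes the extension of $\Fr{\IPC}$ with these axioms. Adding an admissible rule to $\Fr{\lgc{L}}$ produces another Frege system for $\lgc{L}$. An application of a derivable rule can be replaced by an instance of a fixed derivation, so every standard system for $\lgc{L}$ is p-equivalent to $\Fr{\lgc{L}}$, with the number of lines changing by at most a constant factor. Note also that unfolding the abbreviations in an extended Frege proof of size $s$ gives a Frege proof with $O(s)$ lines. Hence a lower bound on the number of lines in $\Fr{\lgc{L}}$ applies to all standard Frege and extended Frege systems for $\lgc{L}$.

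We say that formulas $\f_n$ have {\em short} $P$-proofs if such proofs can be constructed in time polynomial in $n$. If, moreover, all $Q$-proofs of $\f_n$ have $2^{n^{\Omega(1)}}$ lines, then $P$ has {\em exponential speed-up} over $Q$. In constructing short proofs, we freely use instances of fixed theorems of $\IPC$ and the fact that the deduction theorem holds with polynomial overhead.

By a {\em model} we mean an intuitionistic Kripke model in which each point lies below a maximal point. A point $w$ {\em sees} $u$ if $w \le u$. So $w \Vdash \lnot\f$ if and only if $w$ sees no maximal point that forces $\f$. The canonical model of $\lgc{L}$ is a model in this sense, and a formula is forced at all of its points if and only if it belongs to $\lgc{L}$. If every instance of the axioms of $\lgc{L}$ is forced throughout a model, then so is every member of $\lgc{L}$. Adding new points below the points of a model does not affect forcing at the old points. We will also need the formulas
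\[
\delta_0 = \bot \qquad \mbox{and} \qquad \delta_{d+1} = z_{d+1} \lor (z_{d+1} \to \delta_d),
\]
recalling that $\delta_d$ is valid in a frame if and only if the frame has no chain of $d+1$ points.

Let us now describe the combinatorial principle underlying our examples. For $n \ge 2$, let $k = \lfloor \sqrt{n} \rfloor$ and let $E$ be the set of two-element subsets of $\{1,\ldots,n\}$. Subsets of $E$ are identified with graphs. We use variables $p_e$, $q_e$, $r_{iv}$, and $s_{vj}$, where $e \in E$, $1 \le v \le n$, $1 \le i \le k+1$, and $1 \le j \le k$. Let $A_n$ be the conjunction of the clauses
\[
\bigvee_v r_{iv}, \qquad \lnot r_{iv} \lor \lnot r_{i'v}, \qquad \lnot r_{iv} \lor \lnot r_{i'v'} \lor p_{\{v,v'\}} \qquad (i \neq i',\ v \neq v'),
\]
let $B_n$ be the conjunction of the clauses
\[
\bigvee_j s_{vj}, \qquad \lnot s_{vj} \lor \lnot s_{v'j} \lor q_{\{v,v'\}} \qquad (v \neq v'),
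\]
and let $H_n = \bigwedge_{e \in E} (\lnot p_e \lor \lnot q_e)$. Classically, $A_n$ describes a $(k+1)$-clique in the graph given by the $p_e$, and $B_n$ describes a $k$-colouring of the complement of the graph given by the $q_e$. Note that $A_n$ and $B_n$ have no variables in common.

\begin{lemma}\label{l:php}
The formulas $\lnot(A_n \land B_n \land H_n)$ have short proofs in the classical Frege system $\Fr{\IPC} + (x \lor \lnot x)$.
\end{lemma}
\begin{proof}
Let $\pi_{ij} = \bigvee_v (r_{iv} \land s_{vj})$. The formulas $\bigvee_j \pi_{ij}$ and $\lnot \pi_{ij} \lor \lnot \pi_{i'j}$ for $i \neq i'$ have short derivations from $A_n \land B_n \land H_n$, obtained by distinguishing cases for at most two vertices. They contradict the pigeonhole principle for $k+1$ pigeons and $k$ holes, which has short classical Frege proofs by a theorem of Buss~\cite{Bus87}.
\end{proof}

\begin{theorem}[Alon and Boppana~\cite{AB87}]\label{t:AB}
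Any monotone circuit that accepts all graphs $I \subseteq E$ containing a $(k+1)$-clique and rejects all $k$-colourable graphs $I \subseteq E$ has size $2^{\Omega(n^{1/4})}$.
\end{theorem}


\section{Short Proofs}\label{s:short}

Observe first that a point refutes $\beta(\f,\p)$ if and only if it sees maximal points forcing $\f \land \p$, $\f \land \lnot\p$, and $\lnot\f$, respectively. Hence a point that sees at most two maximal points forces every instance of $\beta$, and therefore of $\alpha$.

Suppose that $w$ sees the maximal points $m_1$ and $m_2$ in some model. To {\em attach a pair} to $(w,m_1,m_2)$ is to add two new points $u$ and $w'$, where the proper successors of $u$ are $m_1$ and $m_2$, and those of $w'$ are $u$ and the points seen by $w$. The valuation may be extended in any persistent way, for example by making all variables false at $u$ and $w'$.

\begin{lemma}\label{l:attach}
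If a pair $u,w'$ is attached to $(w,m_1,m_2)$, then $u$ forces every instance of $\alpha$, and $w'$ forces every instance of $\alpha$ that is forced by $w$.
\end{lemma}
\begin{proof}
The first claim holds because $u$ sees at most two maximal points. For the second, suppose that $w \Vdash \lnot\chi \lor (\lnot\chi \to \beta(\f,\p))$. Since $w$ and $w'$ see the same maximal points, they force the same negations. So if $w \Vdash \lnot\chi$, we are done. Otherwise, $w \Vdash \lnot\chi \to \beta(\f,\p)$ and $w' \not\Vdash \lnot\chi$. As also $u \Vdash \beta(\f,\p)$, we obtain $w' \Vdash \lnot\chi \to \beta(\f,\p)$.
\end{proof}

\begin{theorem}\label{t:admissible}
The rule $\rho$ is admissible in $\N$.
\end{theorem}
\begin{proof}
Suppose that $(\lnot\chi \to \lnot\f) \lor (\lnot\chi \to \lnot\p) \lor \xi \not\in \N$. This formula is refuted at a point $w$ of the canonical model of $\N$. So $w \not\Vdash \xi$ and $w$ sees maximal points $m_1 \Vdash \lnot\chi \land \f$ and $m_2 \Vdash \lnot\chi \land \p$. Attach a pair $u,w'$ to $(w,m_1,m_2)$. By Lemma~\ref{l:attach}, all members of $\N$ are forced throughout the new model. But $u$ forces $\lnot\chi$ and refutes $\lnot\f \lor \lnot\p$, and $w'$ sees both $u$ and $w$. Hence $w'$ refutes $(\lnot\chi \to \lnot\f \lor \lnot\p) \lor \xi$, which therefore does not belong to $\N$.
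\end{proof}

We turn next to the formulas to be proved. For variables $x,y,f,g,h$, define
\[
\gamma = \lnot(x \land y \land f) \lor \lnot(x \land \lnot y \land g), \qquad
\mu = \lnot\lnot x \to \gamma, \qquad
\theta = h \to \gamma \lor \lnot\lnot x.
\]
Let $\gamma_n$, $\mu_n$, and $\theta_n$ be the results of substituting $A_n$, $B_n$, and $H_n$ for $f$, $g$, and $h$, respectively. Writing $a_n = x \land y \land A_n$ and $b_n = x \land \lnot y \land B_n$, we have
\[
\theta_n \ = \ H_n \to \lnot a_n \lor \lnot b_n \lor \lnot\lnot x.
\]
This formula has size $O(n^3)$. It is a variant of the clique-colouring tautologies of~\cite{Hru07b,Hru09,Jer09}, the variables $x$ and $y$ serving to distinguish three kinds of maximal points.

Let $\Gamma_n$ be the conjunction of the formulas $\beta(a_n,t)$ for each variable $t$ of $A_n$ and $\beta(b_n,t)$ for each variable $t$ of $B_n$. The next lemma shows that $\Gamma_n$ suffices for reproducing the classical argument. Its proof uses a version of Friedman's translation~\cite{Fri78}, and is in the spirit of the simulations for logics of bounded width in~\cite{Jer09}.

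\begin{lemma}\label{l:classical}
The formulas $\Gamma_n \land H_n \to \gamma_n$ have short $\Fr{\IPC}$-proofs.
\end{lemma}
\begin{proof}
We derive $\gamma_n = \lnot a_n \lor \lnot b_n$ from $\Gamma_n$ and $H_n$. For each variable $t$ of $A_n$, let
\[
[t] = \lnot(a_n \land \lnot t) \qquad \mbox{and} \qquad [\lnot t] = \lnot(a_n \land t),
\]
and for each variable $t$ of $B_n$, define $[t]$ and $[\lnot t]$ in the same way using $b_n$. Since $a_n$ implies $y$ and $b_n$ implies $\lnot y$, we have $\lnot\lnot a_n \to \lnot b_n$ and $\lnot\lnot b_n \to \lnot a_n$. So for each of these variables $t$, we obtain
\begin{equation}\label{e:decide}
[t] \lor [\lnot t] \lor \gamma_n \qquad \mbox{and} \qquad [t] \land [\lnot t] \to \gamma_n,
\end{equation}
the first formula from $\Gamma_n$ and the second in $\IPC$. Moreover, for each clause $\ell_1 \lor \ldots \lor \ell_m$ of $A_n$, $B_n$, or $H_n$, we obtain
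\begin{equation}\label{e:clause}
[\ell_1] \lor \ldots \lor [\ell_m] \lor \gamma_n.
\end{equation}
Indeed, for a clause of $A_n$, applying \eqref{e:decide} to one literal at a time gives the disjunction of \eqref{e:clause} and $\bigwedge_i \lnot(a_n \land \ell_i)$. The latter formula yields $\lnot a_n$, because $a_n$ implies the clause. Clauses of $B_n$ are treated in the same way. For the clauses of $H_n$, it is enough to note that $\lnot p_e$ implies $[\lnot p_e]$ and $\lnot q_e$ implies $[\lnot q_e]$.

Now define a translation of formulas in these variables by setting $t^\circ = [t] \lor \gamma_n$ and $\bot^\circ = \gamma_n$, and letting $^\circ$ commute with $\land$, $\lor$, and $\to$. By induction on $\f$, the formulas
\begin{equation}\label{e:lem}
\gamma_n \to \f^\circ \qquad \mbox{and} \qquad \f^\circ \lor (\f^\circ \to \gamma_n)
\end{equation}
have derivations of size polynomial in $n$ and the size of $\f$. The base case follows from \eqref{e:decide}, and each induction step is an instance of one of three fixed derivations. For example, if $\f = \p \to \chi$, then $\f^\circ$ follows from $\chi^\circ$, and also from $\p^\circ \to \gamma_n$ and $\gamma_n \to \chi^\circ$. In the remaining case, $\p^\circ$ and $\chi^\circ \to \gamma_n$ give $\f^\circ \to \gamma_n$.

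The formulas \eqref{e:lem} are the translations of $\bot \to \f$ and $\f \lor \lnot\f$. All other axioms of $\Fr{\IPC}$, as well as modus ponens, are preserved by the translation. We may assume that the proof provided by Lemma~\ref{l:php} contains no further variables, and translating it gives a short derivation of
\[
A_n^\circ \land B_n^\circ \land H_n^\circ \to \gamma_n.
\]
Finally, $[\ell] \to \ell^\circ$ is derivable for each literal $\ell$, using \eqref{e:decide} when $\ell$ is negative. So by \eqref{e:clause} and \eqref{e:lem}, we obtain the translation of each clause of $A_n$, $B_n$, and $H_n$, and hence $\gamma_n$.
\end{proof}

Let $\Delta_n$ be the conjunction of the following instances of $\alpha$:
\begin{itemize}
\item[(i)] $\alpha(x,y,p_e)$ and $\alpha(x,y,q_e)$ for each $e \in E$;
\item[(ii)] $\alpha(\f,t,\lnot x)$ for each conjunct $\beta(\f,t)$ of $\Gamma_n$.
\end{itemize}

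\begin{lemma}\label{l:premise}
The formulas $\Delta_n \to \mu_n \lor \theta_n$ have short $\Fr{\IPC}$-proofs.
\end{lemma}
\begin{proof}
Assume $\Delta_n$, and write $\beta$ for $\beta(x,y)$. From $\f \lor (\f \to \beta)$ and $\p \lor (\p \to \beta)$, fixed derivations lead to $\chi \lor (\chi \to \beta)$ for both $\chi = \f \land \p$ and $\chi = \f \lor \p$. Starting with the formulas in (i), we therefore obtain $H_n \lor (H_n \to \beta)$. Since $\beta$ implies $\gamma_n \lor \lnot\lnot x$, this yields
\[
H_n \lor \theta_n.
\]
The formulas in (ii) combine to give $\lnot\lnot x \lor (\lnot\lnot x \to \Gamma_n)$, and hence
\[
(\lnot\lnot x \to \Gamma_n) \lor \theta_n.
\]
But by Lemma~\ref{l:classical}, $H_n$ and $\lnot\lnot x \to \Gamma_n$ together imply $\mu_n$.
\end{proof}

\begin{theorem}\label{t:short}
The formulas $\theta_n$ have short proofs in $\Fr{\N} + \rho$ that use $\rho$ only once.
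\end{theorem}
\begin{proof}
By Lemma~\ref{l:premise}, there are short $\Fr{\N}$-proofs of $(\lnot\lnot x \to \lnot a_n \lor \lnot b_n) \lor \theta_n$. An application of $\rho$ gives
\[
(\lnot\lnot x \to \lnot a_n) \lor (\lnot\lnot x \to \lnot b_n) \lor \theta_n.
\]
As $a_n$ and $b_n$ both imply $x$, the first two disjuncts imply $\lnot a_n$ and $\lnot b_n$, respectively. So each disjunct implies $\theta_n$.
\end{proof}


\section{Long Proofs}\label{s:long}

For standard systems, the lower bound of this section is a variation on results of Hrube{\v s}~\cite{Hru07b,Hru09} and Je{\v r}{\'a}bek~\cite{Jer09}. We give a full proof, since both the formulas and the systems needed here are different. The argument follows Hrube{\v s} in extracting a monotone circuit from a proof, and uses approximate filters as in Karchmer's account of Razborov's method~\cite{Kar93} (see also~\cite{Hru07a}).

For $d \ge 1$ and a finite non-empty set $U$, the {\em $d$-broom over $U$} is the frame consisting of a chain $o_d < \ldots < o_1$ placed below the antichain $U$. Every $d$-broom validates $\delta_{d+1}$. It also validates $\alpha$: the points of $U$ force $\beta$, and $\lnot z$ is forced either at all of the points $o_i$ or at none of them. Let us call a finite set of rules $P \supseteq \Fr{\IPC}$ {\em $d$-sound} if the conclusion of each of its rules other than modus ponens is valid in all $d$-brooms. For use in Section~\ref{s:cases}, we also define
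\[
\eta \ = \ \lnot(x \land \lnot y) \to \lnot(x \land y) \lor \lnot\lnot x.
\]

\begin{theorem}\label{t:long}
Let $d \ge 1$ and let $P$ be $d$-sound. Then every $P$-proof of one of the formulas
\[
\theta_n, \qquad \eta \to \theta_n, \qquad \theta_n \lor \delta_d, \qquad (\eta \to \theta_n) \lor \delta_d
\]
has $2^{\Omega(n^{1/4})}$ lines.
\end{theorem}
\begin{proof}
It suffices to consider the last formula, say $\tau$, since it follows from each of the others in a bounded number of lines. Replacing rules by their conclusions, we may assume that $P$ consists of modus ponens and axioms valid in all $d$-brooms. Let $\kappa \ge 1$ bound the number of subformulas of each axiom, and consider a $P$-proof of $\tau$ with $l$ lines.

{\em Step 1: Bounding the number of subformulas.} We use a standard argument from~\cite{CR79}. Call a compound formula {\em active} if it is a subformula of $\tau$, the major premise of an application of modus ponens, or of the form $\si(\chi)$, where some line is introduced as the instance $\si(\chi_0)$ of an axiom $\chi_0$ and $\chi$ is a compound subformula of $\chi_0$. Let $\f \mapsto \f^\flat$ fix the variables and $\bot$, commute with the main connective of each active formula, and send every other compound formula to $\bot$. This map preserves the axiom instances and the applications of modus ponens in the proof, and $\tau^\flat = \tau$. Each compound subformula of a line of the resulting proof is the image of an active formula. So we may assume that the set $\Sigma$ of all subformulas of lines has $O(l + n^3)$ members.

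{\em Step 2: A monotone circuit.} Let $W$ be the set of classical valuations of the variables in $\Sigma$ that make $z_1,\ldots,z_d$ true, and for $\f \in \Sigma$, let $\val{\f} \subseteq W$ be the set of those satisfying $\f$. For $\Pi \subseteq \Sigma$, let $\BB_\Pi$ be the Boolean algebra of subsets of $W$ generated by $\{\val{\f} \mid \f \in \Pi\}$, and define
\[
\BB = \bigcup \{\BB_\Pi \mid \Pi \subseteq \Sigma \mbox{ and } |\Pi| \le \kappa\}.
\]
Then $|\BB| = O(|\Sigma|^\kappa)$. For $I,J \subseteq E$, let $\FF(I,J)$ be the smallest subset $\FF$ of $\BB$ such that
\begin{itemize}
\item[(a)] $\FF$ contains $W$, $\val{\lnot p_e}$ for each $e \not\in I$, and $\val{\lnot q_e}$ for each $e \not\in J$;
\item[(b)] if $X,Y \in \FF$ and $X \cap Y \subseteq Z \in \BB$, then $Z \in \FF$.
\end{itemize}
Let $W(I,J)$ be the set of valuations in $W$ that make $p_e$ true only for $e \in I$ and $q_e$ true only for $e \in J$. Clearly, $W(I,J)$ is non-empty and contained in each member of $\FF(I,J)$.

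Call a graph $I$ {\em accepted} if $\val{\lnot a_n} \not\in \FF(I,\emptyset)$. The closure under (b) is reached in at most $|\BB|$ rounds. Hence membership in $\FF(I,\emptyset)$ is computed from the truth values of the statements $e \not\in I$ by a monotone circuit of size $O(|\BB|^4)$. The dual circuit is a monotone circuit that decides, given the edges of $I$, whether $I$ is accepted. If $I$ contains a $(k+1)$-clique, then some valuation in $W(I,\emptyset)$ satisfies $a_n$, so $I$ is accepted. We will show that no $k$-colourable graph is accepted. Theorem~\ref{t:AB} then gives $(l+n^3)^{4\kappa} \ge 2^{\Omega(n^{1/4})}$, and the result follows.

{\em Step 3: An approximate model.} Let $I$ be $k$-colourable, $J = E \setminus I$, and $\FF = \FF(I,J)$. As $\FF \subseteq \FF(I,\emptyset)$, it suffices to prove that $\val{\lnot a_n} \in \FF$. Some valuation in $W(I,J)$ satisfies $b_n$, and another satisfies $\lnot x$. Hence
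\begin{equation}\label{e:notin}
\emptyset,\ \val{\lnot b_n},\ \val{\lnot(x \land \lnot y)},\ \val{\lnot\lnot x} \ \not\in \ \FF.
\end{equation}
We define a relation $i \models \f$ for $1 \le i \le d$ and $\f \in \Sigma$. For a variable $t$, let $i \models t$ if and only if $t \in \{z_{i+1},\ldots,z_d\}$. Let $i \not\models \bot$, treat $\land$ and $\lor$ classically, and let
\[
i \models \f \to \p \quad \Leftrightarrow \quad \val{\f \to \p} \in \FF \mbox{ and for all } j \le i,\ j \models \f \mbox{ implies } j \models \p.
\]
An induction on $\f$, using (b) for $\land$ and $\lor$, shows that
\begin{equation}\label{e:persist}
i \models \f \quad \Rightarrow \quad \val{\f} \in \FF \mbox{ and } j \models \f \mbox{ for all } j \le i.
\end{equation}

We claim that $d \models \f$ for each line $\f$ of the proof. This property is clearly preserved by modus ponens. Consider then an instance $\si(\chi_0)$ of an axiom, and let $\Pi$ consist of the formulas $\si(\chi)$, where $\chi$ is a subformula of $\chi_0$. By (a), (b), and \eqref{e:notin}, $\FF \cap \BB_\Pi$ is a proper filter of the finite Boolean algebra $\BB_\Pi$. It therefore has a least element $U \neq \emptyset$, and for each $\f \in \Pi$,
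\begin{equation}\label{e:principal}
\val{\f} \in \FF \quad \Leftrightarrow \quad U \subseteq \val{\f}.
\end{equation}
Define a model on the $d$-broom over $U$ by requiring, for each variable $\chi$ of $\chi_0$, each $\nu \in U$, and $1 \le i \le d$, that
\[
\nu \Vdash \chi \ \Leftrightarrow \ \nu \in \val{\si(\chi)} \qquad \mbox{and} \qquad o_i \Vdash \chi \ \Leftrightarrow \ i \models \si(\chi).
\]
This valuation is persistent by \eqref{e:persist} and \eqref{e:principal}. The two equivalences extend by induction to all subformulas $\chi$ of $\chi_0$, using \eqref{e:principal} for implications. Since $\chi_0$ is valid in the broom, $d \models \si(\chi_0)$, and the claim is proved.

{\em Step 4: Evaluating the last line.} We now have $d \models (\eta \to \theta_n) \lor \delta_d$. Observe that $i \not\models \delta_i$ for $1 \le i \le d$. Indeed, $i \not\models z_i$ for each $i$, and $1 \not\models \lnot z_1$ because $\val{\lnot z_1} = \emptyset$. For $i > 1$, we have $i-1 \models z_i$ and, inductively, $i-1 \not\models \delta_{i-1}$. It follows that $d \models \eta \to \theta_n$.

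Next, $d \models \eta$, since $\val{\eta} = W$ and, by \eqref{e:notin} and \eqref{e:persist}, no $i$ satisfies the antecedent of $\eta$. Also $d \models H_n$: for each $e \in E$, one of $\val{\lnot p_e}$ and $\val{\lnot q_e}$ belongs to $\FF$, and no $i$ satisfies $p_e$ or $q_e$. Hence $d \models \lnot a_n \lor \lnot b_n \lor \lnot\lnot x$. By \eqref{e:notin} and \eqref{e:persist}, we conclude that $\val{\lnot a_n} \in \FF$.
\end{proof}

Since $\Fr{\N}$ is $1$-sound, Theorems~\ref{t:admissible}, \ref{t:short}, and~\ref{t:long} yield our main result.

\begin{theorem}\label{t:main}
The system $\Fr{\N} + \rho$ is a Frege system for $\N$ that has exponential speed-up over every standard Frege and extended Frege system for $\N$. Hence not all Frege systems for $\N$ are p-equivalent.
\end{theorem}

Weakening the conclusion of $\rho$ produces infinitely many intermediate systems.

\begin{corollary}\label{c:chain}
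There are Frege systems $P_1,P_2,\ldots$ for $\N$ such that for each $d \ge 1$, $P_d$ p-simulates $P_{d+1}$ and has exponential speed-up over $P_{d+1}$.
\end{corollary}
\begin{proof}
Let $\rho_d$ be obtained from $\rho$ by adding $\delta_d$ as a further disjunct of the conclusion, and let $P_d = \Fr{\N} + \rho_d$. By Theorem~\ref{t:admissible}, $P_d$ is a Frege system for $\N$. It p-simulates $P_{d+1}$ because $\delta_d \to \delta_{d+1} \in \IPC$. The proof of Theorem~\ref{t:short} gives short $P_d$-proofs of $\theta_n \lor \delta_d$. On the other hand, $\delta_{d+1}$ is valid in all $d$-brooms, so $P_{d+1}$ is $d$-sound and Theorem~\ref{t:long} applies.
\end{proof}


\section{Case Studies}\label{s:cases}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Logic & Feature & Admissible Rule & Hard Formulas\\
\hline\hline
$\N$ & One axiom over $\IPC$ & $\rho$ & $\theta_n$\\
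\hline
$\N_3$ & Depth three & $\mu \lor \theta \,/\, \theta$ & $\theta_n$\\
\hline
$\lgc{S4} \oplus T\alpha$, \ $\lgc{Grz} \oplus T\alpha$ & Transitive modal & $T\rho$ & $T\theta_n$\\
\hline
$\D$ & Disjunction property & $\eta \to \mu \lor \theta \,/\, \eta \to \theta$ & $\eta \to \theta_n$\\
\hline
\end{tabular}
\end{center}
\caption{Admissible rules giving exponential speed-up}
\label{table}
\end{table}

The logic $\N$ has frames of arbitrary depth and lacks the disjunction property. We show in this section that neither feature is essential, and that the separation carries over to modal logics. The results are summarized in Table~\ref{table}.

\begin{example}[Finite Depth]
Let $\N_3 = \N + \delta_3 + \bigl((\delta_2 \to \beta(x,y)) \to \beta(x,y)\bigr)$. Like every intermediate logic of finite depth, $\N_3$ is locally tabular and so has the finite model property (see~\cite{CZ97}). As $1$-brooms validate $\delta_2$, the system $\Fr{\N_3}$ is $1$-sound. By Lemma~\ref{l:premise} and Theorem~\ref{t:long}, adding the rule $\mu \lor \theta \,/\, \theta$ therefore gives an exponential speed-up. It remains to check that this rule is admissible in $\N_3$.

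Suppose that $\si(\theta) \not\in \N_3$. Then some model on a finite frame for $\N_3$ has a point $w \Vdash \si(h)$ that sees maximal points
\begin{equation}\label{e:three}
m_1 \Vdash \si(x \land y \land f), \qquad m_2 \Vdash \si(x \land \lnot y \land g), \qquad m_3 \Vdash \si(\lnot x).
\end{equation}
By persistence, we may assume that no proper successor of $w$ sees all of $m_1,m_2,m_3$, and also that $w$ is the root. Then no proper successor of $w$ sees three maximal points. Otherwise, such a point fails to see some $m_i$, and we can refute $\alpha$ at $w$ by making $z$ true only at $m_i$ and using $x$ and $y$ to separate the three maximal points. So under a suitable valuation, $w$ is the only point that refutes $\beta(x,y)$. If $\delta_2$ could be refuted at $w$, then the last axiom of $\N_3$ would fail. Hence the frame is a $1$-broom.

Now attach a pair $u,w'$ to $(w,m_1,m_2)$. The new frame validates $\delta_3$ and, by Lemma~\ref{l:attach}, $\alpha$. It validates the last axiom too: under any valuation, a point that refutes $\beta(x,y)$ is $w$ or $w'$, and then $w$ refutes $\beta(x,y)$ and forces $\delta_2$. Finally, $u$ refutes $\si(\mu)$ and $w$ refutes $\si(\theta)$. So $w'$ refutes $\si(\mu \lor \theta)$, and $\si(\mu \lor \theta) \not\in \N_3$.
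\end{example}

\begin{example}[Modal Logics]
Frege systems for normal modal logics are defined as before, with necessitation added to modus ponens. Let $T$ be the G{\"o}del translation, which fixes $\bot$, commutes with $\land$ and $\lor$, and satisfies $Tt = \Box t$ for variables and $T(\f \to \p) = \Box(T\f \to T\p)$. Let $\lgc{M}$ be $\lgc{S4} \oplus T\alpha$ or $\lgc{Grz} \oplus T\alpha$, and let $T\rho$ be obtained by translating the premise and conclusion of $\rho$. We claim that $\Fr{\lgc{M}} + T\rho$ is a Frege system for $\lgc{M}$ with exponential speed-up over $\Fr{\lgc{M}}$.

For admissibility, recall that each point of the canonical model of $\lgc{M}$ sees a final cluster. Given a modal substitution $\si$ and a reflexive transitive model, the formulas $\Box\si(t)$ define an intuitionistic valuation on the clusters, under which $\f$ is forced exactly where $\si(T\f)$ is true. So the proofs of Lemma~\ref{l:attach} and Theorem~\ref{t:admissible} apply, with final clusters in place of maximal points and with $u$ and $w'$ as new reflexive singleton clusters. In the case of $\lgc{Grz}$, we must also check each instance of $\Box(\Box(\f \to \Box\f) \to \f) \to \f$, first at $u$ and then at $w'$. If the antecedent holds at the new point, then $\f$ holds at all of its proper successors. If $\f$ failed at the new point, then $\Box(\f \to \Box\f)$ would hold there, contradicting the antecedent.

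Short proofs of $T\theta_n$ are obtained by translating the proofs of Theorem~\ref{t:short} line by line. Here we use the $\lgc{S4}$-proofs of $T\f \leftrightarrow \Box T\f$, which have size polynomial in the size of $\f$, to interchange $T$ and substitutions.

For the lower bound, note that the axioms of $\lgc{M}$ are valid in all reflexive $1$-brooms. We repeat the proof of Theorem~\ref{t:long} for $d=1$ and $T\tau$, with the following changes. In Step~1, conclusions of necessitation are also active. In Step~2, we set $\val{\Box\f} = \val{\f}$, so that $\val{T\f} = \val{\f}$. In Step~3, all Boolean connectives are evaluated classically, and
\[
1 \models \Box\f \quad \Leftrightarrow \quad \val{\f} \in \FF \mbox{ and } 1 \models \f.
\]
Persistence is no longer needed, and the same argument shows that each line $\f$ satisfies $1 \models \f$, where necessitation is handled by noting that $\val{\f} = W$ for each line. For each subformula $\f$ of $\tau$, an induction shows that $1 \models T\f$ in the new sense if and only if $1 \models \f$ in the old sense. So Step~4 is unchanged, and $\Fr{\lgc{M}}$-proofs of $T\theta_n$ have $2^{\Omega(n^{1/4})}$ lines.
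\end{example}

Our last case study concerns the disjunction property: $\f \lor \p \in \lgc{L}$ implies $\f \in \lgc{L}$ or $\p \in \lgc{L}$. Let $\alpha' = \alpha(x',y',z')$ for new variables $x',y',z'$, and let $\D$ be the extension of $\IPC$ with the axioms
\begin{align}
\eta &\to \beta(x,y) \lor \alpha', \tag{D1}\\
(\eta \to \mu \lor \theta) &\to (\eta \to \theta) \lor \alpha'. \tag{D2}
\end{align}
Both axioms are implied by $\alpha'$, so $\Fr{\D}$ is $1$-sound.

\begin{lemma}\label{l:dp}
The logic $\D$ has the disjunction property.
\end{lemma}
\begin{proof}
Call a point of a model {\em tame} if it forces all instances of $\alpha$. Let $M_0$ be obtained from the canonical model of $\D$ by adding, for any two maximal points, a new point whose proper successors are just these two. Let $M_{i+1}$ be obtained from $M_i$ by attaching a pair to every triple $(w,m_1,m_2)$ such that $w$ is tame and sees the maximal points $m_1$ and $m_2$. Finally, let $M$ be the union of these models together with a new root $o$. All variables are false at the new points. It suffices to show that $o$ forces all instances of (D1) and (D2), since any two formulas not in $\D$ are both refuted at $o$.

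By Lemma~\ref{l:attach}, each new point other than $o$ is tame. So all points other than $o$ force all instances of the axioms. It remains to check, for each substitution $\si$, that if $o$ forces the antecedent of the $\si$-instance of an axiom, then it forces the consequent.

Suppose first that $o \not\Vdash \si(\beta(x,y))$. Then there are maximal points forcing $\si(x \land y)$ and $\si(\lnot x)$. The point of $M_0$ added for these two points forces the antecedent of $\si(\eta)$ and refutes its consequent. Hence $o \not\Vdash \si(\eta)$, which deals with (D1).

For (D2), suppose that $o \not\Vdash \si(\eta \to \theta)$. Then some point $w$ forces $\si(\eta)$ and $\si(h)$, and sees maximal points $m_1,m_2,m_3$ satisfying \eqref{e:three}. In particular, $w \not\Vdash \si(\beta(x,y))$, so $w \neq o$ by the previous paragraph. As arbitrary formulas may be substituted for $x',y',z'$ in (D1), the point $w$ is tame. Hence a pair $u,w'$ was attached to $(w,m_1,m_2)$. Both $u$ and $w'$ see $m_2$, so neither forces the antecedent of $\si(\eta)$, and therefore $w' \Vdash \si(\eta)$. But $u$ refutes $\si(\mu)$ and $w$ refutes $\si(\theta)$. It follows that $w'$, and hence also $o$, refutes $\si(\eta \to \mu \lor \theta)$.
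\end{proof}

\begin{theorem}\label{t:dp}
The finitely axiomatized intermediate logic $\D$ has the disjunction property, and the following hold:
\begin{itemize}
\item[(i)] the disjunctions $(\eta \to \theta_n) \lor \alpha'$ have short $\Fr{\D}$-proofs;
\item[(ii)] $\alpha' \not\in \D$, and every $\Fr{\D}$-proof of $\eta \to \theta_n$ has $2^{\Omega(n^{1/4})}$ lines.
\end{itemize}
Hence no standard Frege or extended Frege system for $\D$ has the feasible disjunction property. Moreover, not all Frege systems for $\D$ are p-equivalent.
\end{theorem}
\begin{proof}
(i) Applying (D1) once for each conjunct of $\Delta_n$, we obtain $\eta \to \beta(x,y) \lor \Delta_n$. Since $\beta(x,y)$ implies $\theta_n$, Lemma~\ref{l:premise} gives short proofs of $\eta \to \mu_n \lor \theta_n$. Now apply (D2).

(ii) All members of $\D$ are valid in $1$-brooms, but neither disjunct of $\alpha'$ is valid in a $1$-broom with three maximal points. So $\alpha' \not\in \D$ by Lemma~\ref{l:dp}. The lower bound follows from Theorem~\ref{t:long}.

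For the last claim, suppose that $\si(\eta \to \mu \lor \theta) \in \D$. Then $\si(\eta \to \theta) \lor \alpha' \in \D$ by (D2), and so $\si(\eta \to \theta) \in \D$ by Lemma~\ref{l:dp} and (ii). That is, the rule $\eta \to \mu \lor \theta \,/\, \eta \to \theta$ is admissible in $\D$. By the proof of (i), adding it to $\Fr{\D}$ provides short proofs of $\eta \to \theta_n$.
\end{proof}


\section{Concluding Remarks}\label{s:conclusion}

We have seen that the length of proofs in a finitely axiomatizable intermediate or transitive modal logic can depend exponentially on the choice of Frege system, and that the disjunction property need not be feasible. In particular, the restriction to derivable rules that is customary in non-classical proof complexity cannot be dropped without changing the theory. The logics used here were, however, designed for this purpose. The following questions are not settled by our methods: (i) whether Reckhow's theorem fails for a familiar intermediate logic such as the Kreisel--Putnam logic or a Gabbay--de~Jongh logic, (ii) whether it fails for some logic of depth two, (iii) whether an admissible rule of an intermediate logic can give a speed-up over its substitution Frege systems.

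The systems of Corollary~\ref{c:chain} form a descending chain. A finitely axiomatizable logic with a finite basis of admissible rules has a Frege system that p-simulates all the others, obtained by adding the basis to a standard system. It would be interesting to know if there exists a finitely axiomatizable intermediate logic that has no such strongest Frege system.


\end{document}
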